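# The finite elliptic van Diejen model at all couplings: simple joint spectrum, polynomial eigenfunctions and a Jacobian norm formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Diejen and Görbe constructed an orthogonal eigenbasis for the elliptic van Diejen Hamiltonian on partitions in an $n\times m$ box. Their formula requires generic couplings, and their basis theorem excludes an undetermined set of nomes. We remove both restrictions. For all admissible parameters we construct $n$ commuting self-adjoint integrals on the box and prove that their joint spectrum is simple. We express the eigenfunctions as polynomials in the eigenvalues, identify the spectrum as the solution set of $n$ polynomial equations, and evaluate the norms through the Jacobian of these equations.

## 1. Setting and results

### 1.1 The model

Fix $n\ge2$ and $m\ge1$ (for $n=1$ see [3]), and let
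$$\Lambda=\{\lambda\in\mathbb Z^n: m\ge\lambda_1\ge\dots\ge\lambda_n\ge0\}.$$
The parameter domain of [1], with $g=1$ included, is the convex open set $\mathcal P\subset\mathbb R^{10}$ given by
$$-1<p<1,\qquad g,g_1,g_2>0,\qquad |g_r'|<g_r+\tfrac12\ \ (r=1,2),\qquad g_3,g_4,g_3',g_4'\in\mathbb R .$$
Put $L=m+(n-1)g+g_1+g_2$, $\alpha=\pi/L$ and $\rho_j=(n-j)g+g_1$. In terms of Jacobi theta functions of nome $p$, let
$$[z]=[z]_1=\frac{\vartheta_1(\alpha z/2)}{\sin(\alpha/2)\,\vartheta_1'(0)},\qquad [z]_r=\frac{\vartheta_r(\alpha z/2)}{\vartheta_r(0)}\quad(r=2,3,4).$$
For real $z$ these four functions are positive real-analytic multiples of $\sin\frac{\alpha z}2$, $\cos\frac{\alpha z}2$, $1$, $1$. Define
$$v(z)=\frac{[z+g]}{[z]},\qquad w(z)=\prod_{r=1}^4\frac{[z+g_r]_r[z+g'_r+\frac12]_r}{[z]_r[z+\frac12]_r},\qquad \psi_r(z)=\frac{[z-\frac12+g]_r[z+\frac12-g]_r}{[z-\frac12]_r[z+\frac12]_r},$$
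$$A(x)=\sum_{r=1}^4c_r\Big(\prod_{j=1}^n\psi_r(x_j)-1\Big),\qquad c_r=\frac2{[g][g-1]}\prod_{s=1}^4[g_{\pi_r(s)}-\tfrac12]_s[g'_{\pi_r(s)}]_s ,$$
where $\pi_1=\mathrm{id}$, $\pi_2=(12)(34)$, $\pi_3=(13)(24)$, $\pi_4=(14)(23)$.

Let $\beta$ run over the roots $\pm e_j$ and $\pm e_i\pm e_j$. Put $v_\beta=w$ for $\beta=\pm e_j$ and $v_\beta=v$ otherwise. For $\sigma\in\mathbb Z^n$ and $\lambda,\mu\in\Lambda$ set
$$V_\sigma(x)=\prod_\beta\ \prod_{0\le i<\beta\cdot\sigma}v_\beta(\beta\cdot x+i),\qquad V(\lambda,\mu)=V_{\mu-\lambda}(\rho+\lambda).$$
The Hamiltonian and the weights of [1] are
$$(Hf)_\lambda=A_\lambda f_\lambda+\sum_{\mu\in\Lambda,\ \|\mu-\lambda\|_1=1}V(\lambda,\mu)f_\mu,\qquad A_\lambda=A(\rho+\lambda),\qquad \Delta_\lambda=\frac{V(0,\lambda)}{V(\lambda,0)}.$$
The apparent singularities of $A_\lambda$ on $\mathcal P$ are removable (Lemma 1). The operator $H$ is self-adjoint in $\ell^2(\Lambda,\Delta)$. Let $\chi$ be the indicator function of $\lambda=0$.

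### 1.2 What was known

At $p=0$, the operator $H$ is diagonalized by the multivariable $q$-Racah polynomials of van Diejen and Stokman [6]. By [1, Proposition 5], its eigenvalues there are
$$\varepsilon_\nu=2\sum_{j=1}^n\cos\alpha\big(\nu_j+(n-j)g+\tfrac12(g_1+g_2+g_1'+g_2')\big),\qquad\nu\in\Lambda. \tag{1}$$

For $p\neq0$, the best result I know of is the main theorem of van Diejen and Görbe [1, Theorem 6]. For *generic* couplings, the eigenvalues of $H$ are distinct as functions of $p$, and the spectral projections $h^{(\nu)}$ of $\chi$ are analytic in $p$. They form an orthogonal eigenbasis *unless* $p$ lies in the zero locus of $\prod_\nu h^{(\nu)}_0$, which is left undetermined. For other couplings, the $h^{(\nu)}$ are defined through a non-unique choice of orthonormal eigenbasis. Polynomial and norm formulas for $p\ne0$ are obtained only for $m=1$ and for $g=1$ [1, Theorems 7 and 8].

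Genericity cannot be dropped if one works with $H$ alone. If all $g'_r=0$, then $A_\lambda=0$ and $H$ reverses the parity of $|\lambda|$. For even $n,m$ and every $p$, this gives
$$\dim\ker H\ \ge\ \sum_{\lambda\in\Lambda}(-1)^{|\lambda|}=\binom{(n+m)/2}{n/2}\ \ge\ 2 .$$

The underlying meromorphic difference operator, due to van Diejen [4], is integrable by work of Komori–Hikami [7]; see also Rains [8] and Chalykh [9]. This does not directly give integrals on $\Lambda$, because poles of the higher operators meet $\rho+\Lambda$ at admissible parameters. In type $A$, where the integrals have product coefficients, polynomial eigenfunctions were constructed in [2].

### 1.3 The new result

A *strip* of size $k$ is a pair $(\eta,\zeta)\in\Lambda^2$ with $\zeta-\eta\in\{0,1\}^n$ and $|\zeta|-|\eta|=k$. For a real function $u$ on strips, the *strip operator with symbol $u$* is the matrix
$$Y_u(\lambda,\mu)=\begin{cases}V(\lambda,\mu)\,u(\lambda\wedge\mu,\lambda\vee\mu)&\text{if }\mu-\lambda\in\{0,\pm1\}^n,\\0&\text{otherwise.}\end{cases}$$
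Here $\wedge$ and $\vee$ are the componentwise minimum and maximum. Note that $H$ is a strip operator.

**Theorem A.** *At every point of $\mathcal P$ and for each $1\le k\le n$, there is exactly one strip operator $H_k$ that commutes with $H$ and satisfies $(H_kf)_0=V(0,1^k)f_{1^k}$. Its symbol is $1$ on strips of size $k$ and $0$ on larger strips. The operators $H_1=H-A_0,H_2,\dots,H_n$ are self-adjoint, commute with each other, and are real-analytic on $\mathcal P$.*

Put $M_k(\lambda,\mu)=V(0,\lambda)H_k(\lambda,\mu)/V(0,\mu)$. Define polynomials $P_\mu$ ($\mu\in\Lambda$) in $E=(E_1,\dots,E_n)$ by $P_0=1$ and
$$P_\mu=E_kP_{\mu-1^k}-\sum_{\mu'\ne\mu}M_k(\mu-1^k,\mu')P_{\mu'}, \tag{2}$$
where $k$ is the number of nonzero parts of $\mu$. This recursion is triangular (Section 5). With $(m)=(m,0,\dots,0)$, set
$$Q_k=E_kP_{(m)}-\sum_{\mu\in\Lambda}M_k\big((m),\mu\big)P_\mu,\qquad J=\det\Big(\frac{\partial Q_k}{\partial E_l}\Big)_{k,l=1}^n,$$
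$$\phi_{l,k}=\frac{[l]\,[l-1+(k+1)g]}{[l-1+g]\,[l+kg]},\qquad \Phi=\prod_{l=1}^m\prod_{k=1}^{n-1}\phi_{l,k}.$$

**Theorem B.** *The following holds at every point of $\mathcal P$.*

1. *The joint spectrum of $H_1,\dots,H_n$ is simple. It equals the set of all complex solutions of $Q_1=\dots=Q_n=0$, and $J\neq0$ at each solution.*

2. *The joint eigenvalues are real-analytic maps $E^{(\nu)}:\mathcal P\to\mathbb R^n$, $\nu\in\Lambda$. They are uniquely labelled by the condition that $A_0+E_1^{(\nu)}=\varepsilon_\nu$ on the slice $p=0$.*

3. *The projections $h^{(\nu)}$ of $\chi$ onto the joint eigenspaces are real-analytic on $\mathcal P$ and form an orthogonal eigenbasis for $H$. They are given by*
$$h^{(\nu)}_\lambda=\frac{P_\lambda(E^{(\nu)})}{V(0,\lambda)}\,h_0^{(\nu)}.$$

4. *With $m^n=(m,\dots,m)$, their norms are*
$$\langle h^{(\nu)},h^{(\nu)}\rangle_\Delta=h^{(\nu)}_0=\frac{\Phi\,V(0,m^n)\,V(m^n,0)}{P_{m^n}(E^{(\nu)})\,J(E^{(\nu)})}>0. \tag{3}$$

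On the dense open set where $H$ has simple spectrum, the $h^{(\nu)}$ are the functions of [1]. Hence, for the generic couplings of [1, Theorem 6], **the exceptional set of nomes is empty**. Moreover, that basis has a unique continuous extension to all couplings, and the extension is again a basis. Parts 3 and 4 give polynomial and norm formulas for all $m$, $g$ and $p$.

Section 3 builds the integrals at generic parameters. Their existence as meromorphic operators is known, but we need a factorized form, which we derive directly. Section 4 passes to all parameters by a positivity argument. Section 5 proves Theorem B.

## 2. The coefficients

**Lemma 1.** *For $\lambda,\mu\in\Lambda$, the function $V(\lambda,\mu)$ is positive and real-analytic on $\mathcal P$, and $\Delta_\lambda V(\lambda,\mu)=\Delta_\mu V(\mu,\lambda)$. Each $A_\lambda$ extends real-analytically to $\mathcal P$.*

*Proof.* Let $\beta$ be a positive root, that is, $e_j$ or $e_i\pm e_j$ with $i<j$. Move from $\beta\cdot(\rho+\lambda)$ to $\beta\cdot(\rho+\mu)$ in unit steps. The roots $\pm\beta$ contribute a factor $v_\beta(s)$ to $V(\lambda,\mu)$ for each step $s\to s+1$, and a factor $v_\beta(-s-1)$ for each step $s+1\to s$. This gives $V(\lambda,\mu)/V(\mu,\lambda)=\Delta_\mu/\Delta_\lambda$ root by root.

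For $\beta=e_i\pm e_j$ we have $g\le s<s+1\le 2L-g$. So $v(s)=[s+g]/[s]$ and $v(-s-1)=[s+1-g]/[s+1]$ are positive.

For $\beta=e_j$ we have $g_1\le s<s+1\le L-g_2$. By parity, $w(s)$ and $w(-s-1)$ are quotients of products of $[\,\cdot\,]_r$ at the arguments
$$s,\quad s+\tfrac12,\quad s+1,\quad s+g_r,\quad s+1-g_r,\quad s+\tfrac12\pm g_r'.$$
These lie in $(0,2L)$ for $r=1$ and in $(-L,L)$ for $r=2$. So all factors are positive.

Now let $x=\rho+\lambda$. The only denominators of the $\psi_r(x_j)$ that can vanish are $[x_j-\frac12]_1$ with $\lambda_j=0$, and $[x_j+\frac12]_2$ with $\lambda_j=m$. The products
$$\prod_{j:\lambda_j=0}\frac{[x_j-\frac12+g]_1}{[x_j-\frac12]_1},\qquad\prod_{j:\lambda_j=m}\frac{[x_j+\frac12-g]_2}{[x_j+\frac12]_2}$$
telescope. They leave at most the denominators $[g_1-\frac12]$ and $[L-g_2+\frac12]_2=[g_2-\frac12]/[L]$, which cancel against factors of $c_1$ and $c_2$ respectively.

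So $[g][g-1]A_\lambda$ is analytic on $\mathcal P$. It vanishes on $g=1$, where $\psi_r\equiv1$. Since $0<g<L$, the function $[g][g-1]/(g-1)$ has no zeros on $\mathcal P$. Hence $A_\lambda$ is analytic. ∎

In particular, every strip operator is self-adjoint.

## 3. Integrals at generic parameters

In this section $0<p<1$, and $1,g,g_1,g_2$ are linearly independent over $\mathbb Q$. We call such parameters *generic*. The ansatz (5) below is modelled on van Diejen's trigonometric integrals [5]. Describing such operators by residue conditions follows the approach of [8, 9].

### 3.1 Two elliptic functions

Write $p=e^{i\pi\tau}$ with $\tau\in i\mathbb R_{>0}$. Let $\Gamma=2L\mathbb Z+2L\tau\mathbb Z$ and $\mathcal E=\mathbb C/\Gamma$. The point $1$ has infinite order in $\mathcal E$. The half-periods are $(\omega_1,\dots,\omega_4)=(0,L,L+L\tau,L\tau)$.

The quotient $[a+z]_s[a-z]_s/([a'+z]_s[a'-z]_s)$ is even and elliptic in $z$, and the shift $z\to z+\omega_r$ replaces $s$ by $\pi_r(s)$ in it. The functions
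$$\psi(z)=\psi_1(z)=v(z-\tfrac12)v(-z-\tfrac12),\qquad b(z)=w(z-\tfrac12)w(-z-\tfrac12)$$
are products of such quotients. Therefore $\psi(z+\omega_r)=\psi_r(z)$, and $b(z+\omega_r)$ is $b(z)$ with the couplings permuted by $\pi_r$.

The poles of $\psi$ are simple and lie at $\pm\frac12$, with residues $\pm\kappa$, where
$$\kappa=\frac{[g][1-g]}{[1]\,[0]'}\neq0 .$$
The function $b$ has at most simple poles at $\omega_r\pm\frac12$, at most double poles at $\omega_r$, and no others. The duplication formula $[2z]=2\prod_s[z]_s$ gives
$$b(z)=-\frac{4\prod_s[g_s-\frac12]_s^2[g_s']_s^2}{([1][0]'z)^2}+O(1).$$
Hence $b(\omega_r+z)=-\kappa^2c_r^2z^{-2}+O(1)$ for every $r$.

For a finite list of variables $X$, put
$$\gamma_{r,X}=\kappa c_r\prod_{x\in X}\psi(x+\omega_r),\qquad b_X(z)=\kappa\, b(z)\prod_{x\in X}\psi(z+x)\psi(z-x).$$
Since $b_X(\omega_r+z)$ is even in $z$,
$$b_X(\omega_r+z)=-\kappa\gamma_{r,X}^2\,z^{-2}+O(1). \tag{4}$$

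### 3.2 A residue recursion

Let $W_N$ be the group of signed permutations of $N$ variables. Let $\mathcal D_N\subset\mathcal E^N$ be the union of the hypersurfaces $\pm x_i=\omega_r+\frac12$ and $\pm x_i\pm x_j=1$ ($i\ne j$).

A sequence $U_0,\dots,U_N$ is *admissible* if each $U_M$ is a $W_M$-invariant meromorphic function on $\mathcal E^M$, its only singularities are at most simple poles along $\mathcal D_M$, and
$$\operatorname*{Res}_{\xi=\omega_r+1/2}U(\xi,X)=\gamma_{r,X}\,U(X),\qquad \operatorname*{Res}_{\xi=y+1}U(\xi,y,X)=b_X(y+\tfrac12)\,U(X). \tag{R}$$
We omit the index of $U$, which is its number of arguments.

**Proposition 2.** *Every admissible sequence $U_0,\dots,U_{N-1}$ extends to an admissible sequence $U_0,\dots,U_N$.*

*Proof.* Each component $D$ of $\mathcal D_N$ has a local equation $\ell_D$, equal to $\pm x_i-\omega_r-\frac12$ or $\pm x_i\pm x_j-1$. By the residue of $F$ along $D$ we mean $(\ell_DF)|_D$.

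The right sides of (R) are invariant under the stabilizers of the respective components; for the second, this uses that $b_X$ is even. So (R) and symmetry prescribe a $W_N$-equivariant family of meromorphic functions $R_D$ on the components. We must find a function with these residues.

Add to $\mathcal D_N$ the mirrors $x_i=\omega_r$ and $x_i=\pm x_j$. Let $Z$ be the set of points where the normals to the hypersurfaces of this arrangement through the point span a space of dimension at least $3$. It is $W_N$-invariant and analytic, of codimension at least $3$.

*Local solutions at $a\notin Z$.* If all $R_D$ with $a\in D$ are holomorphic at $a$, extend them holomorphically off $D$ and take $\sum_D R_D/\ell_D$.

Otherwise $a$ lies on a polar component $\Sigma$ of some $R_D$. The poles of $R_D$ can be read off from (R), and all of them lie on other hypersurfaces of the arrangement. Since $a\notin Z$, every hypersurface of the arrangement through $a$ contains $\Sigma$. Up to $W_N$ there are three cases.

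**(i)** $D=\{x_1=x_2+1\}$, and $\Sigma$ is cut out on $D$ by one of the mirrors $x_1=\omega_r$, $x_2=\omega_r$, $x_k=\pm x_1$, $x_k=\pm x_2$ ($k\ge3$).

The pole is simple. Let $\iota\in W_N$ be the reflection in this mirror, and let $\ell$ be a local linear equation of the mirror. The components of $\mathcal D_N$ through $a$ are exactly $D$ and $\iota D$. Extend $\ell R_D$ to a holomorphic germ $\tilde F$ and put $F=\tilde F/(\ell\,\ell_D)$. Then $F+F\circ\iota$ has the required residues. It is $\iota$-invariant with at most a simple pole on the mirror, so it has no pole there.

**(ii)** $\Sigma=D\cap D'$, where the equations of $D$ and $D'$ involve disjoint sets of variables and are not both of the form $\pm x_i=\omega_r+\frac12$ with the same $r$.

Only $D$ and $D'$ pass through $a$, and $R_D,R_{D'}$ have at most simple poles along $\Sigma$. Let $X$ denote the variables not involved. Parametrize a component of type $x_i=x_j+1$ by $z=x_j+\frac12$ (or by $z'$ for a second such component).

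Apply (R) to the given lower terms of the sequence. Each of the two iterated residues is then $U(X)$, times the two factors of type $\gamma_{r,X}$ or $b_X(z)$ belonging to $D$ and $D'$, times an interaction factor. According to the types of $D$ and $D'$, the interaction factor is
$$\psi(\omega_r+\omega_{r'}+\tfrac12),\qquad\prod_\pm\psi(z+\omega_r\pm\tfrac12),\qquad\text{or}\qquad\prod_{\pm,\pm}\psi(z\pm z'\pm\tfrac12),$$
in either order of taking residues.

Put $s=\ell_D$ and $t=\ell_{D'}$, and suppress the other local coordinates. The holomorphic functions $f_1(t)=tR_D$ and $f_2(s)=sR_{D'}$ thus satisfy $f_1(0)=f_2(0)$. So $(f_1(t)+f_2(s)-f_1(0))/(st)$ is a local solution.

**(iii)** $\Sigma=\{s=t=0\}$, where $s=x_1-\omega_r-\frac12$ and $t=x_2-\omega_r-\frac12$.

The components through $a$ are $s=0$, $t=0$ and $s+t=0$. Let $X=(x_3,\dots,x_N)$ and $C=\kappa\gamma_{r,X}^2U(X)$. The residue prescribed on $s=0$ is
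$$\gamma_{r,X}\,\psi(\tfrac12+t)\,U(\omega_r+\tfrac12+t,X)=Ct^{-2}+C't^{-1}+O(1),$$
with $C'$ holomorphic in $X$. The residue on $t=0$ is the same function of $s$. By (4), the residue on $s+t=0$ is
$$b_X(\omega_r-t)\,U(X)=-Ct^{-2}+O(1).$$
After subtracting the residues of
$$\frac{C}{st(s+t)}+\frac{C'}{st},$$
all three prescribed residues are holomorphic. This case was treated at the start.

*Gluing.* Local solutions differ by holomorphic functions. They therefore define a $W_N$-invariant section of $\mathcal O(\mathcal D_N)/\mathcal O$ on $\mathcal E^N\setminus Z$. The obstruction to lifting it to $\mathcal O(\mathcal D_N)$ is a $W_N$-invariant class in $H^1(\mathcal E^N\setminus Z,\mathcal O)$.

By Scheja's theorem [10], restriction to the complement of an analytic set of codimension at least $3$ in a complex manifold is an isomorphism on $H^1(\mathcal O)$. The space $H^1(\mathcal E^N,\mathcal O)$ is spanned by the classes $d\bar x_j$, so $-1\in W_N$ acts on it as $-1$. The obstruction is therefore zero.

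A lift extends across $Z$ by Hartogs' theorem, and its average over $W_N$ is the required $U_N$. ∎

### 3.3 Commutation

Let $(T^\sigma f)(x)=f(x+\sigma)$. For an admissible sequence $U_0,\dots,U_n$, consider the difference operators
$$\mathsf H=A+\sum_{\|\sigma\|_1=1}V_\sigma T^\sigma,\qquad \mathsf Y=\sum_{\sigma\in\{0,\pm1\}^n}U\big((x_k)_{\sigma_k=0}\big)\,V_\sigma T^\sigma. \tag{5}$$
For $e_I=\sum_{i\in I}e_i$, the definition of $V_\sigma$ reads
$$V_{e_I}(x)=\prod_{i\in I}w(x_i)\prod_{\substack{i,j\in I\\ i<j}}v(x_i+x_j)v(x_i+x_j+1)\prod_{i\in I,\,k\notin I}v(x_i+x_k)v(x_i-x_k). \tag{6}$$
The other $V_\sigma$ in (5) are obtained from (6) by sign changes of the variables.

**Proposition 3.** $[\mathsf H,\mathsf Y]=0$.

*Proof.* By $W_n$-invariance it suffices to treat the coefficients of $T^\theta$ with all $\theta_j\ge0$. These are $\theta=e_I+e_j$ with $j\in I$, and $\theta=e_I$. Put $X=(x_k)_{k\notin I}$.

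For $\theta=e_I+e_j$ the coefficient is
$$U(X)\big(V_{e_j}(x)V_{e_I}(x+e_j)-V_{e_I}(x)V_{e_j}(x+e_I)\big).$$
In both products, a pair $\{i,j\}\subset I$ contributes $v(x_j-x_i)\prod_{d=0}^2v(x_i+x_j+d)$. All other factors also agree, so the coefficient vanishes.

For $\theta=e_I$, consider the elliptic function $F(\xi)=G(\xi)\,U(\xi,X)$, where
$$G(\xi)=\prod_{i\in I}\psi(\xi-x_i-\tfrac12)=\prod_{i\in I}v(\xi-x_i-1)\,v(x_i-\xi).$$
(If $I=\emptyset$, first extend the sequence by Proposition 2.) Let $G_j$ be $G$ without the factor $i=j$. Divide the coefficient of $T^{e_I}$ in $\mathsf{HY}-\mathsf{YH}$ by $V_{e_I}(x)$. By (6), the result is the sum of the following contributions.

**(a)** For each $j\in I$, the terms in which $\mathsf H$ shifts $x_j$ give
$$G_j(x_j+1)\,U(x_j+1,X)-G_j(x_j)\,U(x_j,X).$$

**(b)** The terms containing $A$ give
$$\big(A(x)-A(x+e_I)\big)U(X)=\kappa^{-1}\sum_r\gamma_{r,X}\,U(X)\big(G(\omega_r+\tfrac12)-G(\omega_r-\tfrac12)\big).$$

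**(c)** Let $k\notin I$, $y=\pm x_k$ and $X'=X\setminus x_k$. Consider the two terms in which the left operator shifts $y$ to $y+1$ and the right operator shifts it back. Both contain
$$w(y)w(-y-1)\prod_{x'\in X',\,\pm}v(y\pm x')\,v(-y-1\pm x')=\kappa^{-1}b_{X'}(y+\tfrac12).$$
Each $i\in I$ contributes a further factor $v(y-x_i)v(x_i-y-1)$ in $\mathsf{HY}$, and $v(x_i+y+1)v(-x_i-y-2)$ in $\mathsf{YH}$. So these terms give
$$\kappa^{-1}b_{X'}(y+\tfrac12)\,U(X')\big(G(y+1)-G(-y-1)\big).$$

Now use (R) and the evenness of $U$ in $\xi$. Contributions (a), (b), (c) are $\kappa^{-1}$ times the sums of the residues of $F$ at $\{x_j+1,x_j\}$, at $\{\omega_r\pm\frac12\}$ and at $\{\pm(y+1)\}$, respectively. For generic $x$ these points are distinct and include all poles of $F$. The residues of an elliptic function sum to zero. ∎

**Corollary 4.** *For generic parameters and $0\le k\le n$, there is a strip operator commuting with $H$ whose symbol is $1$ on strips of size $k$ and $0$ on larger strips.*

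*Proof.* Start from the admissible sequence with $U_M=0$ for $M<n-k$ and $U_{n-k}=1$. Extend it by Proposition 2 and form $\mathsf Y$.

The coefficients in (5) have poles only where some $2x_j$ or $x_i\pm x_j$ lies in $\mathbb Z+\Gamma$. By genericity this never happens on $\rho+\mathbb Z^n$. So $\mathsf H$ and $\mathsf Y$ are commuting operators on functions on that lattice.

Suppose $\lambda\in\Lambda$ and $\mu=\lambda+\sigma\notin\Lambda$. Then $V_\sigma(\rho+\lambda)$ has a vanishing factor:

- if $\mu_1>m$, the factor $w(L-g_2)$;
- if $\mu_n<0$, the factor $w(-g_1)$;
- if $\mu_j<\mu_{j+1}$, the factor $v(-g)$, coming from the root $e_{j+1}-e_j$.

Hence the $\Lambda\times\Lambda$ blocks of $\mathsf H$ and $\mathsf Y$ commute. The first block is $H$. The second has the form $Y_u$ with $u(\eta,\zeta)=U\big((\rho_i+\eta_i)_{\eta_i=\zeta_i}\big)$. Since $H$ and $V$ are real, we may replace $u$ by its real part. ∎

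## 4. Rigidity and the proof of Theorem A

The next lemma replaces any analysis of the poles of $U$ at special parameters. It uses only the positivity of $V$.

**Lemma 5.** *At any point of $\mathcal P$, if $[H,Y_u]=0$ and $u(0,1^k)=0$ for all $0\le k\le n$, then $u=0$.*

*Proof.* Suppose $u\ne0$, and let $k$ be the largest size of a strip on which $u$ is nonzero. Among such strips of size $k$, choose $(\eta,\zeta)$ with $|\zeta|$ minimal. By hypothesis $\eta\neq0$, so $\eta'=\eta-e_j\in\Lambda$ for some $j$.

Take any $\lambda,\mu\in\Lambda$ with $\lambda\wedge\mu=\eta'$ and $\lambda\vee\mu=\zeta$. Then $\|\lambda-\mu\|_1=k+1$. So the $(\lambda,\mu)$ entry of $[H,Y_u]$ contains only terms in which $H$ moves one of $\lambda,\mu$ a step towards the other. Such a step either raises $\lambda\wedge\mu$ or lowers $\lambda\vee\mu$. Terms of the second kind vanish by the minimality of $|\zeta|$. Thus
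$$\sum_{i:\lambda_i<\mu_i}V(\lambda,\lambda+e_i)\,Y_u(\lambda+e_i,\mu)-\sum_{i:\lambda_i>\mu_i}Y_u(\lambda,\mu+e_i)\,V(\mu+e_i,\mu)=0, \tag{7}$$
where terms with an argument outside $\Lambda$ are omitted.

*Case 1: $\zeta_j=\eta_j+1$.* Take $\lambda=\eta'$ and $\mu=\zeta$. Since $\mu_j-\lambda_j=2$, only $i=j$ contributes to (7). This gives $V(\eta',\eta)V(\eta,\zeta)\,u(\eta,\zeta)=0$, a contradiction.

*Case 2: $\zeta_j=\eta_j$.* Now $(\eta',\zeta)$ is a strip. Divide the skew diagram $\zeta/\eta'$ into its columns, and let $I$ be the set of the top rows of these columns. Equivalently, $I$ consists of the rows $i$ of $\zeta/\eta'$ with $\eta'+e_i\in\Lambda$. In particular $j\in I$.

Add the column with top row $i$ to $\eta'$ in forming $\mu$ if $u(\eta'+e_i,\zeta)\ge0$, and in forming $\lambda$ otherwise. Adding whole columns of $\zeta/\eta'$ to $\eta'$ gives an element of $\Lambda$, so $\lambda,\mu\in\Lambda$. A single box of a remaining column can then be added exactly when it is the top box. So (7) becomes
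$$\sum_{i\in I}a_i\,|u(\eta'+e_i,\zeta)|=0,$$
where each $a_i$ is a product of two values of $V$ and hence positive. The term $i=j$ gives $u(\eta,\zeta)=0$, again a contradiction. ∎

*Proof of Theorem A.* Consider the linear map
$$\mathcal L:\ u\longmapsto\Big([H,Y_u],\ \big(u(0,1^l)\big)_{l=0}^n\Big)$$
between fixed finite-dimensional real coordinate spaces. Its matrix is real-analytic on $\mathcal P$ by Lemma 1, and it is injective everywhere by Lemma 5.

We must solve $\mathcal Lu=d_k$, where $d_k=\big(0,(\delta_{kl})_{l}\big)$. The only candidate is
$$u_k=(\mathcal L^{\mathsf T}\mathcal L)^{-1}\mathcal L^{\mathsf T}d_k,$$
which is real-analytic on all of $\mathcal P$.

At generic parameters, a unitriangular combination of the operators of Corollary 4 is a solution. So at these parameters $\mathcal Lu_k=d_k$, and $u_k$ is $1$ on strips of size $k$ and $0$ on larger strips. Generic parameters are dense in $\mathcal P\cap\{p>0\}$, and $\mathcal P$ is connected. By analyticity these identities hold on all of $\mathcal P$.

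Put $H_k=Y_{u_k}$. It is self-adjoint by Lemma 1, and $H_1=H-A_0$ by uniqueness.

It remains to show that the $H_k$ commute. The functions (1) of the couplings are pairwise distinct. Indeed, by varying $g_1'$ one recovers from $\varepsilon_\nu$ the sum $\sum_j t^{n-j}q^{\nu_j}$ in the independent variables $q=e^{i\alpha}$ and $t=e^{i\alpha g}$, and this sum determines $\nu$. So $H$ has simple spectrum at some point of $\mathcal P$, and hence on a nonempty open set. There $[H_k,H_l]=0$, because both operators commute with $H$. By analyticity $[H_k,H_l]=0$ everywhere. ∎

## 5. Proof of Theorem B

### 5.1 Polynomials and simplicity

This step adapts the type $A$ recursion of [2].

Write $\mu'\le\mu$ if $\sum_{i\le l}\mu'_i\le\sum_{i\le l}\mu_i$ for all $l$. If $M_k(\lambda,\mu')\ne0$, then $\mu'-\lambda\in\{0,\pm1\}^n$ has at most $k$ nonzero entries. Hence $\mu'\le\lambda+1^k$.

If $(\lambda,\mu)$ is a strip of size $k$, then
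$$M_k(\lambda,\mu)=\frac{V(0,\lambda)V(\lambda,\mu)}{V(0,\mu)}.$$
By the description of $V$ in the proof of Lemma 1, only positive roots $\beta$ with $\beta\cdot(\mu-\lambda)<0$ contribute to this quotient. In particular,
$$M_k(\lambda,\lambda+1^k)=1,\qquad M_k\big((l),(l,1^k)\big)=\prod_{j=1}^kv(l+jg-1)\,v(-l-jg)=\phi_{l,k}>0, \tag{8}$$
for $\lambda_1<m$, and for $1\le l\le m$ and $k<n$, respectively.

It follows by induction on the order $\le$ that (2) defines polynomials of the form
$$P_\mu=E^\mu+\sum_{\mu'\in\Lambda,\ \mu'<\mu}a_{\mu\mu'}E^{\mu'},\qquad E^\mu=\prod_{k=1}^nE_k^{\mu_k-\mu_{k+1}}\quad(\mu_{n+1}=0).$$
Give $E_k$ the *weight* $k$. Then $P_\mu$ has degree $\mu_1$ and weight $|\mu|$. The $P_\mu$ form a basis of the polynomials of degree at most $m$.

Let $f\neq0$ be a joint eigenfunction with eigenvalues $E$, and put $\tilde f_\lambda=V(0,\lambda)f_\lambda$. The eigenvalue equations read
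$$E_k\tilde f_\lambda=\sum_\mu M_k(\lambda,\mu)\tilde f_\mu .$$
By (2), (8) and induction, $\tilde f_\lambda=P_\lambda(E)f_0$. So $f_0\neq0$, and each joint eigenspace is one-dimensional.

By the spectral theorem, the joint spectrum $\mathcal S\subset\mathbb R^n$ therefore has $|\Lambda|=\binom{n+m}n$ points, and the matrix $(P_\lambda(E))_{\lambda\in\Lambda,E\in\mathcal S}$ is invertible.

For $E\in\mathcal S$, let $f$ be a real unit eigenfunction. The projection of $\chi$ onto it is $h^E=f_0f$, and $\langle h^E,h^E\rangle_\Delta=h^E_0=f_0^2>0$. This proves part 3, apart from analyticity. Completeness of the eigenbasis gives
$$\sum_{E\in\mathcal S}h_0^E\,P_\lambda(E)P_\mu(E)=\delta_{\lambda\mu}\,V(0,\lambda)V(\lambda,0). \tag{9}$$

### 5.2 The equations of the spectrum

The polynomial
$$E_kP_\lambda-\sum_\mu M_k(\lambda,\mu)P_\mu \tag{10}$$
vanishes on $\mathcal S$. In particular, all $Q_k$ vanish on $\mathcal S$. If $\lambda_1<m$, then (10) has degree at most $m$. It is then identically zero, by the invertibility just proved.

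Let $\bar P_\mu$ be the component of $P_\mu$ of weight $|\mu|$. The polynomial $Q_k$ has weight at most $m+k$; let $\bar Q_k$ be its component of that weight. Define column vectors
$$F^{(l)}=\big(\bar P_{(l+1,1^{k-1})}\big)_{k=1}^n\quad(0\le l<m),\qquad F^{(m)}=\bar Q=(\bar Q_k)_{k=1}^n .$$
The normalization of $H_k$ gives $P_{1^k}=E_k$, so $F^{(0)}=E$.

Take the component of weight $l+k$ in (10) for $\lambda=(l)$, where $1\le l\le m$. Only $\mu=(l+1,1^{k-1})$ (if $l<m$) and $\mu=(l,1^k)$ (if $k<n$) contribute to the sum. By (8),
$$F^{(l)}_k=E_kF_1^{(l-1)}-\phi_{l,k}F_{k+1}^{(l-1)},$$
where the last term is absent for $k=n$. Therefore
$$\bar Q=S_m\cdots S_1E,\qquad S_l=\begin{pmatrix}E_1&-\phi_{l,1}&&\\ \vdots&&\ddots&\\E_{n-1}&&&-\phi_{l,n-1}\\E_n&0&\cdots&0\end{pmatrix},\qquad\det(S_m\cdots S_1)=\Phi E_n^m. \tag{11}$$

Let $E\in\mathbb C^n$ be nonzero, with last nonzero coordinate $E_d$. Each $S_l$ preserves $\mathbb C^d\times\{0\}$ and has determinant $E_d\prod_{k<d}\phi_{l,k}\ne0$ on it. Since $E$ lies in this subspace, $\bar Q(E)\ne0$.

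So the weighted homogeneous polynomials $\bar Q_k$ have the origin as their only common zero, and they form a regular sequence. The weighted Bézout formula gives
$$\dim\mathbb C[E]/(Q_1,\dots,Q_n)\le\dim\mathbb C[E]/(\bar Q_1,\dots,\bar Q_n)=\prod_{k=1}^n\frac{m+k}k=|\mathcal S| .$$
The left side counts the solutions of $Q=0$ with multiplicity. Hence the solutions are exactly the points of $\mathcal S$, and all are simple. This proves part 1.

### 5.3 Analyticity and labels

The coefficients of the $Q_k$ are real-analytic on $\mathcal P$. By part 1 and the implicit function theorem, the joint spectra form an analytic covering of $\mathcal P$ of degree $|\Lambda|$. Since $\mathcal P$ is convex, the covering is trivial. So the joint eigenvalues are given by global analytic branches.

The real-analytic functions on the connected slice $p=0$ form an integral domain. Over it, the characteristic polynomial of $H$ splits both with the roots $A_0+E_1$, one for each branch, and with the distinct roots $\varepsilon_\nu$. The two lists of roots must agree, which proves part 2.

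The functions $h^{(\nu)}$ are then analytic as well, because
$$1/h_0^{(\nu)}=\sum_\lambda\Delta_\lambda P_\lambda(E^{(\nu)})^2/V(0,\lambda)^2 .$$
This completes part 3.

### 5.4 The norms

We use an Euler–Jacobi argument, of a kind familiar from fusion rings [12]. For a polynomial $G$, let $\mathcal R(G)$ be the Grothendieck residue at the origin of
$$\frac{G\,dE_1\wedge\dots\wedge dE_n}{\bar Q_1\cdots\bar Q_n}.$$
We need two standard properties [11, Chapter 5, §1].

* *Transformation law.* If $\bar Q=SE$ for a holomorphic matrix $S$, then $\mathcal R(\det S)=1$.
* *Continuity.* If $\bar Q$ is deformed so that its zero splits into simple zeros, then $\mathcal R(G)$ is the limit of the sum of $G/\text{Jacobian}$ over these zeros.

The transformation law and (11) give $\mathcal R(E_n^m)=1/\Phi$.

Apply continuity to the polynomials $s^{m+k}Q_k(s^{-1}E_1,\dots,s^{-n}E_n)$, which tend to $\bar Q_k$ as $s\to0$. Their common zeros are $(sE_1,\dots,s^nE_n)$ for $E\in\mathcal S$, and their Jacobian at such a zero is $s^{nm}J(E)$. So for $G$ homogeneous of weight $d$,
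$$\mathcal R(G)=\lim_{s\to0}s^{d-nm}\sum_{E\in\mathcal S}\frac{G(E)}{J(E)}.$$
The sum must therefore vanish if $d<nm$, and it equals $\mathcal R(G)$ if $d=nm$.

Every $P_\lambda$ with $\lambda\ne m^n$ has weight less than $nm$, and $\bar P_{m^n}=E_n^m$. Hence
$$\sum_{E\in\mathcal S}\frac{\Phi}{J(E)}\,P_\lambda(E)=\delta_{\lambda,m^n}\qquad(\lambda\in\Lambda).$$
On the other hand, (9) with $\mu=m^n$ says that
$$\sum_{E\in\mathcal S}\frac{h_0^E\,P_{m^n}(E)}{V(0,m^n)V(m^n,0)}\,P_\lambda(E)=\delta_{\lambda,m^n}\qquad(\lambda\in\Lambda).$$
The matrix $(P_\lambda(E))$ is invertible, so the coefficients in the two sums agree for every $E\in\mathcal S$. This shows that $P_{m^n}(E)\neq0$ and proves (3). ∎
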